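\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Tr}{Tr}
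\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}
\title[Classical monodromy for sums of products]{Classical Monodromy for Sums of Products of Trace Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $t_i(x,y_i)$ be algebraic families of trace functions on a variety of dimension $d$ over a finite field. We study the sums
\[
S(y)=\sum_x\prod_i t_i(x,y_i).
\]
Suppose that at least $12d-1$ of the families have moving ramification or non-nilpotent moving monodromy, and that the product is irreducible and has no symmetry. We prove that the geometric monodromy group of $S$ then has identity component $\SL_N$, $\SO_N$ or $\Sp_N$, and deduce a Sato--Tate law. There is no condition on the characteristic, the ranks or the wild ramification. For dilates or translates of trace functions in one variable, eleven factors outside an explicit exceptional class suffice, and the symmetry condition is also necessary. Linearly constrained Kloosterman sums, with any number of constraints, are a special case. For one constraint we also let the number $n$ of variables grow with $q$, and find a phase transition at $n=2\log q$ from the Gaussian law to stable laws.
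\end{abstract}
\maketitle

\section{Introduction}

\subsection{The sums and the results}
Let $k$ be a finite field of characteristic $p$, and let $\Fq$ run over its finite extensions. Fix a nontrivial character $\psi$ of $\mathbb F_p$, and put $\psi_q=\psi\circ\Tr_{\Fq/\mathbb F_p}$ and $K(a)=\sum_{u\in\Fq^\times}\psi_q(u^{-1}+au)$. For $\lambda\in\mathbb F_p^\times$, Ebadi \cite{Eb,Eb2} proved that the sums
\begin{equation}\label{eq:Sigma}
\Sigma_n(h)=\sum_{\substack{u\in(\Fq^\times)^n\\ \langle h,u\rangle=-\lambda}}\psi_q\Bigl(\sum_i u_i^{-1}\Bigr)=\frac1q\sum_{x\in\Fq}\psi_q(\lambda x)\prod_{i=1}^nK(h_ix)
\end{equation}
have special linear, orthogonal or symplectic monodromy. Sums of products of other trace functions are a basic tool of analytic number theory, and upper bounds for them are known in great generality \cite{FKM,KMS,FKMS}. Here we determine their monodromy in comparable generality.

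Let $X$ be a variety of dimension $d\ge1$ over $k$. A \emph{family} on $X$ consists of a variety $Y$, possibly a point, and a nonzero lisse $\ell$-adic sheaf $\cF$, pure of weight $0$, on a dense open subset $\Omega\subset X\times Y$. We extend $\cF$ and $\cF^\vee$ by zero.

Fix an uncountable algebraically closed field $\KK\supset\bar k$. A point $x\in X(\KK)$ is \emph{generic} if $k(x)$ has transcendence degree $d$. For generic points, write $x\sim x'$ if $k(x)$ and $k(x')$ have the same algebraic closure in $\KK$. Let $\cF_x$ be the restriction of $\cF$ to $\{x\}\times Y$. Let $G_x$ be its monodromy group, and $G_{x,x'}\subset G_x\times G_{x'}$ that of $\cF_x\oplus\cF_{x'}$. We call the family \emph{active} if, for generic $x$, the sheaf $\cF_x$ is irreducible and one of the following holds.
\begin{enumerate}[label=(A\arabic*)]
\item $G_x$ has a non-nilpotent subgroup $H$ with $H\times1\subset G_{x,x'}$ for all generic $x'\not\sim x$.
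\item $\cF_x$ is ramified along a prime divisor of $Y_\KK$ along which $\cF_{x'}$ is unramified for all generic $x'\not\sim x$.
\end{enumerate}
For example, by Goursat's lemma, (A1) holds if $G_x^0$ is almost simple and the adjoint local systems of $\cF_x$ and $\cF_{x'}$ are non-isomorphic for $x'\not\sim x$.

Now take finitely many families $(Y_i,\Omega_i,\cF_i)$, with trace functions $t_i$, and put
\[
Y=\prod_iY_i,\qquad \cG=\bigotimes_i\cF_i\ \text{ on }X\times Y,\qquad S(y)=\sum_{x\in X(\Fq)}\prod_it_i(x,y_i).
\]
Let $n$ be the number of active families; the others are arbitrary. Put $\nu=n+2d$ if $X$ is open in $\mathbb A^d$ and one of the families is the \emph{Fourier kernel} $\cL_\psi(\langle x,y\rangle)$ on $X\times\mathbb A^d$. Put $\nu=n$ otherwise.

A \emph{correspondence} is an irreducible closed subset $c\subset(X\times X)_{\bar k}$ of dimension $d$ whose projections $c_1,c_2$ to $X$ are dominant. Let $\eta$ be a geometric generic point of $Y$. We say that $c$ \emph{links} $\cG$ to $\cG'$ if $\Hom(c_1^*\cG_\eta,c_2^*\cG'_\eta)\ne0$ at the generic point of $c_\eta$. Absence of symmetry is expressed by the following condition.
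\begin{enumerate}[label=(P)]
\item $\cG_\eta$ is irreducible, only the diagonal links $\cG$ to $\cG$, and any correspondence linking $\cG$ to $\cG^\vee$ is the graph of a birational automorphism $\sigma$ of $X_{\bar k}$.
\end{enumerate}
If such a $\sigma$ exists, it is unique and $\sigma^2=1$. We then say that $\cG$ is \emph{of self-dual type}.

\begin{theoremA}[Section~\ref{sec:group}]
Assume \textup{(P)} and $\nu\ge6d-1$. Replace $X$ by any sufficiently small dense open subset, which is unnecessary if $d=1$, and $k$ by a finite extension. Then there are a sign $\varepsilon$ and a geometrically irreducible lisse sheaf $\cW$ of weight $0$ on a dense open subset $U\subset Y$ such that
\begin{equation}\label{eq:W}
q^{-d/2}S(y)=\varepsilon\Tr(\Frob_y\mid\cW)+O(q^{-1/2})\qquad(y\in U(\Fq)).
\end{equation}
Let $N$ be the rank of $\cW$ and $G$ its geometric monodromy group.
\begin{enumerate}[label=\textup{(\roman*)}]
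\item If $G$ is infinite, then $G^0$ is $\SO_N$ or $\Sp_N$ when $\cG$ is of self-dual type, and $G^0=\SL_N$ otherwise.
\item If $\nu\ge12d-1$, then $G$ is infinite and $N\ge5$.
\item There is a $\gamma$ of modulus $1$ such that, as $q\to\infty$, the numbers $\varepsilon\gamma^{-[\Fq:k]}q^{-d/2}S(y)$, $y\in Y(\Fq)$, become distributed like the trace of a Haar-random element of a maximal compact subgroup of $G(\mathbb C)$.
\end{enumerate}
If $d=1$, then $\varepsilon=-1$ and $\cW_y=H^1(\bar X,j_*\cG_y)(\frac12)$, where $\bar X$ is the smooth completion of $X$.
\end{theoremA}

For dilates and translates the hypotheses become explicit. Let $A$ be $\Gm$ or $\Ga$, written multiplicatively, and let $T_a$ be translation by $a$. The \emph{character sheaves} on $A_{\bar k}$ are the Kummer sheaves, respectively the sheaves $\cL_\psi(ax)$. Let $\cK_i$ be finitely many geometrically irreducible lisse sheaves of weight $0$ on dense open subsets of $A$. Call $\cK_i$ \emph{exceptional} if it extends to a lisse sheaf on $A$ whose pull-back by some \'etale isogeny $A\to A$ has a finite $p$-group as geometric monodromy group. In particular, a sheaf with infinite monodromy, or with a singularity in $A$, is not exceptional.

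A \emph{symmetry} is a point $\zeta\in A(\bar k)$ together with character sheaves $\cL_i$, with $\bigotimes_i\cL_i$ trivial, such that $T_\zeta^*\cK_i\cong\cK_i\otimes\cL_i$ geometrically for all $i$. It is trivial if $\zeta=1$ and all $\cL_i$ are trivial. A \emph{duality} is defined in the same way by $T_\zeta^*\cK_i\cong\cK_i^\vee\otimes\cL_i$.

\begin{theoremB}[Section~\ref{sec:translates}]
Suppose that at least eleven of the $\cK_i$ are not exceptional. Let $G\subset\GL_N$ be the geometric monodromy group of the sheaf with fibres $H^1(\mathbb P^1,j_*\bigotimes_iT_{h_i}^*\cK_i)$ on a dense open set of parameters $(h_i)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If there is a nontrivial symmetry, then $G^0$ is not irreducible.
\item Otherwise $G^0$ is $\SO_N$ or $\Sp_N$ if there is a duality, and $G^0=\SL_N$ if there is none.
\end{enumerate}
With five in place of eleven the same holds, except that $G$ may be finite in \textup{(ii)}.
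\end{theoremB}

\begin{corollaryC}[Section~\ref{sec:translates}]
Let $\cK_1,\dots,\cK_n$ be non-exceptional sheaves on $\Gm$ as above, with trace functions $\kappa_i$. Suppose that none is geometrically isomorphic to a nontrivial Kummer twist of itself. Then the conclusions of Theorem~\textup A hold for
\[
S(\lambda,h)=\sum_{x\in\Fq^d}\psi_q(\langle\lambda,x\rangle)\prod_{i=1}^n\kappa_i(\langle h_i,x\rangle)\qquad(\lambda,h_i\in\Fq^d)
\]
if $n\ge10d-1$, and all but \textup{(ii)} hold if $n\ge4d-1$. If every $\cK_i$ is the normalised Kloosterman sheaf of rank two, then the type is self-dual exactly when $p=2$.
\end{corollaryC}

If $\kappa_i$ is the normalised Fourier transform of $f_i$, then $S(\lambda,h)$ is $q^{d-n/2}$ times the sum of $\prod_if_i(u_i)$ over the affine subspace $\sum_iu_ih_i=-\lambda$. The values given to $\kappa_i$ at its singular points do not matter for the Sato--Tate law: by Plancherel's formula in $\lambda$, a bounded change alters the root mean square of $q^{-d/2}S$ by $O(q^{-1/2})$, and this bounds the root mean square of the difference itself. So Corollary~C applies to linearly constrained sums of any codimension $d$.

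Our last result concerns uniformity in the number of factors, for the sums \eqref{eq:Sigma}. Let $\xi$ have the semicircle law on $[-2,2]$, and put
\[
\phi(s)=\EE|\xi|^s=\frac{\Gamma(s+1)}{\Gamma(\frac s2+1)\Gamma(\frac s2+2)},\qquad \Lambda=\log\phi,\qquad I(s)=s\Lambda'(s)-\Lambda(s).
\]
The function $\Lambda$ is strictly convex, with $\Lambda(0)=\Lambda(2)=0$ and $\Lambda'(2)=\frac14$. Hence $I$ is an increasing bijection from $(0,2)$ onto $(0,\frac12)$.

\begin{theoremD}[Section~\ref{sec:growing}]
Let $n,q\to\infty$, with $p$ fixed or $p\to\infty$, and let $h$ be uniform in $(\Fq^\times)^n$. Let $\omega$ be uniform on the $p$-th roots of unity, respectively on the unit circle.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\limsup n/\log q<2$, then $q^{-(n-1)/2}\Sigma_n(h)$ converges in law to a standard Gaussian, which is real if $p=2$ and complex otherwise.
\item If $(\log q)/n\to I(\alpha)$ with $0<\alpha<2$, then there are numbers $b=q^{\theta+o(1)}$, where $\theta=\Lambda'(\alpha)/I(\alpha)<\frac12$, such that $b^{-1}q^{1-n/2}\Sigma_n(h)$ converges in law to the $\alpha$-stable variable $Z$ with
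\[
\EE\,e^{i\re(\bar zZ)}=\exp\Bigl(-\EE|\re(\bar z\omega)|^\alpha\int_0^\infty\frac{1-\cos x}{x^{1+\alpha}}\,dx\Bigr).
\]
\end{enumerate}
\end{theoremD}

In the range (ii), almost all the sums are therefore smaller than the square-root size $q^{(n-1)/2}$ by a power of $q$.

\subsection{Strategy}
No local monodromy of $\cW$ is computed. There are three steps.

\emph{Correlations.} A commutator argument shows that members $\cF_{x_1},\dots,\cF_{x_m}$ of an active family can correlate only if each $x_j$ is tied to another one by one of finitely many correspondences.

\emph{A Wick formula.} In a moment of $S$ the averages over the $Y_i$ separate. Away from the tied tuples, each active family lowers the cohomological degree by one. The top cohomology is then a sum over perfect matchings, equivariantly for a symmetric group.

\emph{Group theory.} The Wick formula gives Gaussian moments for $G$, and its equivariance gives a lower bound for $N$. Larsen's alternative and the eighth moment theorem of Guralnick and Tiep then apply.

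\subsection{Foundational inputs}
For a reductive group $G\subset\GL(W)$ put $M_{2r}(G)=\dim\End_G(W^{\otimes r})$. Below, $\mathbf G$ is one of $\GL_N$, $\mathrm O_N$, $\Sp_N$.
\begin{enumerate}[label=(F\arabic*)]
\item The formalism of $\ell$-adic cohomology, and the following results of \cite{De}. The sheaves $R^jf_!$ of a sheaf of weight $0$ are mixed of weights $\le j$. On a curve, the part of weight $1$ of $H^1_c$ is $H^1(\bar X,j_*-)$. The geometric monodromy group of a pure lisse sheaf has semisimple identity component. We also use Deligne's equidistribution theorem \cite[Theorem 9.2.6]{KS}.
\item Larsen's alternative \cite[Theorem 1.1.6]{KaL}, \cite[\S4.2]{Eb}. Let $G\subset\mathbf G$ be reductive, with $N\ge2$, $3$, $4$ and $M_4(G)=2$, $3$, $3$ in the three respective cases. Then $G$ is finite modulo scalars, or contains $\SL_N$, $\SO_N$, $\Sp_N$ respectively.
\item The theorems of Guralnick and Tiep \cite[Theorems 1.4, 1.6 and Table I]{GT}. Let $G\subset\mathbf G$ be finite and $N\ge5$. If $\mathbf G\ne\Sp_6$, then $M_8(G)>M_8(\mathbf G)$; here $M_8(\mathbf G)$ is $24$ for $\GL_N$ and $105$ otherwise. If $\mathbf G=\Sp_6$ and $M_6(G)=15$, then $M_8(G)\in\{104,195\}$.
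\item For the statements about Kloosterman sums only: $-q^{-1/2}K$ is the trace function of a lisse sheaf of weight $0$ on $\Gm$ with geometric and arithmetic monodromy $\SL_2$, tame at $0$ and with slopes $\frac12$ at $\infty$ \cite{KaG}. The adjoint sheaves of distinct dilates are geometrically non-isomorphic, because $\sum_hK(ah)^2K(bh)^2=q^3+O(q^2)$ for distinct nonzero $a,b$ \cite[\S3.2]{Eb}.
\end{enumerate}
The classification of finite simple groups enters through (F3), and only there.

\subsection{Relation to other work}
The separation of the averages over the $Y_i$ is the decoupling of \cite[\S3.1]{Eb}. That paper and \cite{Eb2} go on to use the Cayley cubic and local Fourier transforms, which are particular to \eqref{eq:Sigma}. For that family they obtain more than we do: every $n\ge2$, and the group of components. We determine only $G^0$, and we do not claim that our thresholds are optimal (Remark~\ref{rem:sharp}).

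The use of fourth and eighth moments is due to Larsen and Katz. Katz \cite{KaL,KaM} applies it to linear systems of functions that separate sufficiently many points. Here the dependence on the parameters need not be linear, and each $Y_i$ may be a curve. Many families built from exceptional sheaves of rank one are treated by Katz and Tiep \cite{KT}.

Kowalski, Michel and Sawin \cite{KMS,KMS2} introduced sum-product sheaves for hyper-Kloosterman sums and proved irreducibility theorems for them. Fouvry, Kowalski, Michel and Sawin \cite{FKMS} bound sums of products for all non-solvable monodromy groups, using a Goursat--Kolchin--Ribet criterion based on non-nilpotent subgroups. Lemma~\ref{lem:comm} is a version of such a criterion for arbitrary families; its commutator argument goes back to Ribet \cite{Ri}, see also \cite{BM}. The deduction of a stratification from moments, used in Proposition~\ref{prop:W}, is an idea of Xu \cite{Xu}, developed in \cite{FKMS}.

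For sums of \emph{independent} random products, the transition from Gaussian to stable laws is known \cite{BBM,Kab}. Theorem~D is proved by comparison with that model.

\subsection{Conventions}
Varieties are smooth, quasi-projective and geometrically connected. We fix $\ell\ne p$ and an isomorphism $\bar{\mathbb Q}_\ell\cong\mathbb C$. Cohomology is geometric, and $t_{\mathcal V}$ is the trace function of $\mathcal V$. We write $\cF^+=\cF$, $\cF^-=\cF^\vee$, $e_i=\dim Y_i$ and $e=\dim Y$. We extend $k$ finitely whenever needed. Before Section~\ref{sec:growing}, implied constants depend on the families but not on $q$.

\section{Correlations in an active family}

\begin{lemma}\label{lem:comm}
Let $\cF$ be active, and let $x_1,\dots,x_m$, $m\ge2$, be generic points with $x_j\not\sim x_1$ for all $j\ge2$. Then, for any signs, $\cF_{x_1}^\pm\otimes\dots\otimes\cF_{x_m}^\pm$ has no nonzero coinvariants.
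\end{lemma}

\begin{proof}
Let $\Gamma\subset\prod_jG_{x_j}$ be the joint monodromy group, and put
\[
\Gamma_1=\{g\in G_{x_1}:(g,1,\dots,1)\in\Gamma\}.
\]
This is a normal subgroup of $G_{x_1}$, and $\cF_{x_1}^\pm$ is a faithful irreducible representation of $G_{x_1}$. So if $\Gamma_1\ne1$, then $\Gamma_1$ has no coinvariants on the first factor, and hence none on the tensor product.

It remains to see that $\Gamma_1\ne1$. In case (A2), it contains the image of the inertia group of the given divisor. In case (A1), choose $g_2,\dots,g_m\in H$ with $g=[g_2,[g_3,\dots,g_m]\cdots]\ne1$, which is possible because $H$ is not nilpotent. As $\Gamma$ maps onto $G_{x_1,x_j}$, there is $\tilde g_j\in\Gamma$ with first coordinate $g_j$ and $j$-th coordinate $1$. The same iterated commutator of the $\tilde g_j$ is $(g,1,\dots,1)$.
\end{proof}

For a finite set $\cZ$ of correspondences, let $D_m\subset X^m$ be the closed set of tuples such that for every $j$ there are $j'\ne j$ and $c\in\cZ$ with $(x_j,x_{j'})\in c$. We say that the situation is \emph{homogeneous} under a connected algebraic group if that group acts on $X$ and on the $Y_i$, transitively on $X$, and preserves every active family up to isomorphism.

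\begin{proposition}\label{prop:tied}
After shrinking $X$, there is a finite set $\cZ$ of correspondences, each quasi-finite over both factors, such that
\[
H_c^{2e_i}\bigl(Y_i,\cF_{i,x_1}^\pm\otimes\dots\otimes\cF_{i,x_m}^\pm\bigr)=0
\]
for all active $\cF_i$, all $2\le m\le12$, all signs and all geometric points $(x_j)\notin D_m$. In a homogeneous situation no shrinking is needed, and the members of $\cZ$ can be taken stable under the group.
\end{proposition}

\begin{proof}
There are finitely many choices of $i$, $m$ and the signs. For each, the set $B\subset X^m_{\bar k}$ where the cohomology group is nonzero is constructible. Let $B'$ be an irreducible component of its closure. If some projection $B'\to X$ is not dominant, remove the closure of its image from $X$.

Otherwise the generic point of $B'$ gives a tuple $(x_j)\in B(\KK)$ of generic points. The cohomology group is a twist of the space of coinvariants. So by Lemma~\ref{lem:comm}, for each $j$ there is $j'\ne j$ with $x_j\sim x_{j'}$. The closure of the image of $B'$ under the projection to the coordinates $j,j'$ is then a correspondence. Put all these correspondences in $\cZ$, so that $B'\subset D_m$. A further shrinking makes their projections quasi-finite.

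In a homogeneous situation $B$ is stable under the connected group. So are its components and their images. By transitivity, all the projections to $X$ above are surjective with fibres of constant dimension.
\end{proof}

From now on $X$ and $\cZ$ are as in Proposition~\ref{prop:tied}. We enlarge $\cZ$ so that it contains the diagonal and is stable under transposition. If $\cG$ is of self-dual type, we shrink $X$ until $\sigma$ is an automorphism, and add its graph to $\cZ$.

\section{The moments}

\subsection{The Wick formula}
For $1\le r\le6$ consider on $X^{2r}\times Y$ the sheaf
\[
\cM_r=\bigotimes_{j\le r}\cG(x_j,y)\otimes\bigotimes_{j>r}\cG^\vee(x_j,y).
\]
The sum of its trace function is $\sum_y|S(y)|^{2r}$. The symmetric group $\mathfrak S_r$ acts by permuting $x_1,\dots,x_r$. Put
\[
E_r=H_c^{2e+2rd}(X^{2r}\times Y,\cM_r)(e+rd).
\]

\begin{proposition}\label{prop:wick}
\begin{enumerate}[label=\textup{(\roman*)}]
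\item $H^j_c(X^{2r}\times Y,\cM_r)=0$ for $j>2e+\max(2rd,\,4rd-\nu)$.
\item If $\nu>2rd$, then $E_r$ is pure of weight $0$. It is the direct sum, over the components $C$ of $D_{2r}$ of dimension $rd$, of the geometric coinvariants of $\cM_r$ at the generic point of $C\times Y$.
\item If moreover \textup{(P)} holds, then $\dim E_r=(2r-1)!!$ when $\cG$ is of self-dual type, and $\dim E_r=r!$ otherwise. In both cases $E_r$ contains the regular representation of $\mathfrak S_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the K\"unneth formula, the stalk at $(x_j)$ of the compactly supported direct image of $\cM_r$ on $X^{2r}$ is
\[
\bigotimes_iR\Gamma_c\Bigl(Y_i,\bigotimes_j\cF_{i,x_j}^\pm\Bigr).
\]
Outside $D_{2r}$ it lies in degrees $\le2e-n$, by Proposition~\ref{prop:tied}. If the Fourier kernel is present, the stalk also vanishes unless $\sum_{j\le r}x_j=\sum_{j>r}x_j$, a condition of codimension $d$. In either case the cohomology of $(X^{2r}\setminus D_{2r})\times Y$ with compact supports vanishes in degrees $>2e+4rd-\nu$.

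The set $D_{2r}$ is a union of loci indexed by the graphs on $\{1,\dots,2r\}$ without isolated vertices, each edge imposing membership in some $c\in\cZ$. By quasi-finiteness, a graph with $s$ connected components gives a locus of dimension at most $sd$. Now $s\le r$, with equality only for perfect matchings. Hence $\dim D_{2r}=rd$, and the components of that dimension are the products $C=\prod c_{jj'}$ over the pairs $j<j'$ of a perfect matching, with $c_{jj'}\in\cZ$. The excision sequence gives (i). For $\nu>2rd$ it identifies $E_r$ with the twisted top cohomology of $D_{2r}\times Y$, which gives (ii).

For (iii), the summand attached to $C$ is the space of geometric coinvariants, at the generic point of $Y$, of the tensor product over the pairs of the sheaves
\[
\cQ_c^{\pm\pm}=R^{2d}\pr_{Y!}\bigl(c_1^*\cG^\pm\otimes c_2^*\cG^\pm\bigr)(d),\qquad c=c_{jj'}.
\]
Their generic stalks are dual to spaces of homomorphisms between the pull-backs to $c_\eta$. These pull-backs are semisimple, being restrictions of irreducible representations to subgroups of finite index. So by (P), $\cQ_c^{+-}$ is generically zero unless $c$ is the diagonal, and then it is constant of rank one by Schur's lemma.

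Likewise $\cQ_c^{++}$ and $\cQ_c^{--}$ are generically zero unless $c$ is the graph of $\sigma$. In that case both have rank one. They are mutually inverse, because composition pairs $\Hom(\cG_\eta,\sigma^*\cG_\eta^\vee)$ and $\Hom(\sigma^*\cG_\eta^\vee,\cG_\eta)$ perfectly into the scalars.

A matching has as many pairs of type $++$ as of type $--$. So in the self-dual case every matching contributes exactly one line. Otherwise only the $r!$ matchings with all pairs of type $+-$ do. The lines of these $r!$ matchings are permuted simply transitively by $\mathfrak S_r$.
\end{proof}

\subsection{The top-weight sheaf}
We use the orthogonality relations in the following form.

\begin{lemma}\label{lem:virtual}
On a variety $T$, let $f=\sum_jn_jt_{\mathcal V_j}$ be a nonempty finite sum, where the $n_j$ are nonzero integers and the $\mathcal V_j$ are distinct irreducible pure lisse sheaves. Let $w$ be their largest weight. Then the Ces\`aro mean of $q^{-\dim T-w}\sum_{T(\Fq)}|f|^2$, taken over the degrees $[\Fq:k]$, tends to the sum of the $n_j^2$ over the $\mathcal V_j$ of weight $w$. In particular, for $l\ge1$,
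\[
\limsup_{q\to\infty}\ q^{-\dim T-lw}\sum_{T(\Fq)}|f|^{2l}\ge1.
\]
\end{lemma}

\begin{proof}
Terms of lower weight contribute $O(q^{-1/2})$. For two terms of weight $w$, the normalised sum of $t_{\mathcal V_j}\overline{t_{\mathcal V_{j'}}}$ is, up to $O(q^{-1/2})$, the trace of Frobenius on the geometric coinvariants of $\mathcal V_j\otimes\mathcal V_{j'}^\vee$. The eigenvalues have modulus $1$. As this tensor product is semisimple, the eigenvalue $1$ has multiplicity $\delta_{jj'}$ by Schur's lemma. The last assertion follows by H\"older's inequality.
\end{proof}

The sums $S$ are of this form on each stratum of a suitable stratification of $Y$, unless they vanish there, because the sheaves $R^j\pr_{Y!}\cG$ are constructible and mixed.

\begin{lemma}\label{lem:shrink}
Let $\nu>2d$. Let $S'$ be the sum obtained by shrinking the $\Omega_i$, the domain of the Fourier kernel remaining of the form $X'\times\mathbb A^d$. Then $S-S'=O(q^{(d-1)/2})$ on a dense open subset of $Y$.
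\end{lemma}

\begin{proof}
Let $u,u'$ be the summands of $S,S'$. Then $\sum_y|S-S'|^2$ is the sum of
\[
(u-u')(x_1,y)\,\overline{(u-u')(x_2,y)}
\]
over $x_1,x_2,y$. For $(x_1,x_2)\notin D_2$, expand into four products. The vanishing in Proposition~\ref{prop:tied} persists on smaller open sets. So the first paragraph of the proof of Proposition~\ref{prop:wick} bounds the total of each product by $O(q^{e+2d-\nu/2})$. On $D_2\times Y$ the summand is bounded and vanishes on a dense open set, so it contributes $O(q^{e+d-1})$. Thus $\sum_y|S-S'|^2=o(q^{e+d})$. By Lemma~\ref{lem:virtual}, $S-S'$ has weights $\le d-1$ on the open stratum.
\end{proof}

\begin{proposition}\label{prop:W}
Let $1\le\rho\le5$ and $\nu\ge2(\rho+1)d-1$. Suppose that \textup{(P)} holds or that $d=1$. Then \eqref{eq:W} holds for a lisse sheaf $\cW$ of weight $0$, which for $d=1$ is the sheaf described in Theorem~\textup A. Let $W$ be its generic fibre. For $r\le\rho$, the representations $E_r$ and
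\[
E_r'=\bigl(W^{\otimes r}\otimes(W^\vee)^{\otimes r}\bigr)_G
\]
of $\mathfrak S_r$ are isomorphic, up to a twist by the sign character.
\end{proposition}

\begin{proof}
\emph{The strata.} Take a stratum of codimension $a$ on which $S$ has largest weight $w$, and put $l=\rho+1$. By Proposition~\ref{prop:wick}(i),
\[
\sum_y|S(y)|^{2l}\ll q^{e+ld+\max(0,\,ld-\nu/2)}\le q^{e+ld+1/2}.
\]
Lemma~\ref{lem:virtual} gives $l(w-d)-a\le\frac12$. The left side is an integer, so $l(w-d)\le a$. Hence $w\le d$ on the open stratum $U$. On the other strata
\begin{equation}\label{eq:strata}
r(w-d)-a\le-1\qquad(1\le r\le\rho).
\end{equation}
Indeed this is clear if $w\le d$, and otherwise the left side is at most $(r-l)(w-d)$.

\emph{Twisted moments.} Let $r\le\rho$, and let $\tau\in\mathfrak S_r$ have cycle lengths $m_1,\dots,m_s$. For $y\in Y(\Fq)$, let $S_\tau(y)$ be the product of the sums $S(y)$ formed over the fields $\mathbb F_{q^{m_1}},\dots,\mathbb F_{q^{m_s}}$. It is the alternating trace of $\tau\Frob_q$ on $R\Gamma_c(X,\cG_y)^{\otimes r}$. By the trace formula and Proposition~\ref{prop:wick}(i),
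\begin{equation}\label{eq:twisted}
q^{-e-rd}\sum_yS_\tau(y)\overline{S(y)}^{\,r}=\Tr(\tau\Frob_q\mid E_r)+O(q^{-1/2}).
\end{equation}
On a stratum of largest weight $w$ the summand is $O(q^{rw})$. So by \eqref{eq:strata} we may restrict the sum to $U(\Fq)$.

\emph{The sheaf.} If (P) holds, then $\dim E_1=1$. For $r=1$ the left side of \eqref{eq:twisted} is nonnegative and its modulus tends to $1$, so it tends to $1$. By Lemma~\ref{lem:virtual}, exactly one irreducible sheaf of weight $d$ occurs in $S$ on $U$, with coefficient $\varepsilon=\pm1$. Its twist to weight $0$ is $\cW$.

If $d=1$, then $R^2\pr_{Y!}\cG$ is the only term of weight $2$, so it vanishes on $U$. The part of weight $1$ comes from $R^1\pr_{Y!}\cG$ and is given by (F1). This does not use (P).

\emph{The comparison.} By \eqref{eq:W} over $\Fq$ and its extensions, and the trace formula on $U$, the left side of \eqref{eq:twisted} equals
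\[
\varepsilon^{r+s}\Tr(\tau\Frob_q\mid E_r')+O(q^{-1/2}).
\]
Here $\varepsilon^{r+s}$ is $1$ if $\varepsilon=1$, and $\operatorname{sgn}\tau$ if $\varepsilon=-1$. Frobenius commutes with $\tau$ and has eigenvalues of modulus $1$ on $E_r$ and $E_r'$. Let $q\to\infty$ along a sequence for which all these eigenvalues tend to $1$. We obtain $\Tr(\tau\mid E_r)=\varepsilon^{r+s}\Tr(\tau\mid E_r')$ for every $\tau$.
\end{proof}

\section{The geometric monodromy group}\label{sec:group}

\begin{proof}[Proof of Theorem A]
Apply Proposition~\ref{prop:W} with $\rho=2$, or with $\rho=5$ if $\nu\ge12d-1$. By Lemma~\ref{lem:shrink}, formula \eqref{eq:W} remains valid on a dense open set, with the same $\cW$, when $X$ or the $\Omega_i$ are shrunk further. By Proposition~\ref{prop:wick}(iii), for $r\le\rho$,
\begin{equation}\label{eq:gauss}
M_{2r}(G)=\begin{cases}(2r-1)!!&\text{if $\cG$ is of self-dual type},\\ r!&\text{otherwise}.\end{cases}
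\end{equation}
In particular $W$ is irreducible. Moreover $E_\rho'$ contains the regular representation of $\mathfrak S_\rho$, and so its sign character. Hence $\bigwedge^\rho W\ne0$, that is, $N\ge\rho$.

\emph{The bilinear form.} Let $\cG$ be of self-dual type. By Lemma~\ref{lem:shrink} we may replace $\Omega_i$ by $\Omega_i\cap(\sigma\times1)\Omega_i$, so that $\sigma^*\cG$ and $\cG^\vee$ are lisse on the same open set. The line $\Hom(\cG_\eta^\vee,\sigma^*\cG_\eta)$ defines a lisse sheaf $\cQ$ of rank one on a dense open subset of $Y$. Over that subset
\[
\sigma^*\cG\cong\cG^\vee\otimes\pr_Y^*\cQ,
\]
and so $\cQ$ has weight $0$. Summing over $x$ gives $S=t_\cQ\overline S$. By \eqref{eq:W} and Lemma~\ref{lem:virtual}, $\cW\cong\cW^\vee\otimes\cQ$.

Thus $G$ preserves a nondegenerate bilinear form on $W$ up to scalars. By Schur's lemma the form is symmetric or alternating. Let $\mathbf G$ be its isometry group, and put $G_1=(\Gm\cdot G)\cap\mathbf G$. Then $G_1$ and $G$ agree modulo scalars, so they have the same moments. If $\cG$ is not of self-dual type, put $\mathbf G=\GL_N$ and $G_1=G$.

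(i) Suppose that $G$ is infinite. Since $G^0$ is semisimple, $G_1$ is not finite modulo scalars. In the self-dual case $N\ne2$, for otherwise $G^0=\SL_2$ and $M_4(G)=2$. So (F2) and \eqref{eq:gauss} show that $G_1$ contains $\SL_N$, $\SO_N$ or $\Sp_N$, according to $\mathbf G$. This group is $G^0$, again because $G^0$ is semisimple.

(ii) Here $N\ge5$. If $G$ were finite, so would be $G_1$. But \eqref{eq:gauss} gives $M_8(G_1)=24$ if $\mathbf G=\GL_N$, and $M_6(G_1)=15$, $M_8(G_1)=105$ otherwise. This contradicts (F3).

(iii) The arithmetic monodromy group normalises $G$. As $G$ is irreducible and $G^0$ is semisimple, $\Gm\cdot G$ has finite index in the normaliser of $G$. After a finite extension of $k$, the Frobenius at a rational point therefore lies in $\gamma G$ for a scalar $\gamma$. Taking determinants shows that $|\gamma|=1$. The twist $\cW\otimes\gamma^{-\deg}$ has arithmetic monodromy group $G$, and Deligne's equidistribution theorem applies. The complement of $U$ contains a proportion $O(q^{-1})$ of the points.
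\end{proof}

\begin{remark}\label{rem:homog}
The proof uses (P) only for correspondences in $\cZ$. In a homogeneous situation we may therefore restrict (P), and the definition of self-dual type, to correspondences stable under the group. No shrinking of $X$ is then needed.
\end{remark}

\section{Dilates, translates and linear constraints}\label{sec:translates}

\subsection{Generic translates}
Let $\mathcal A$ be a lisse sheaf of weight $0$ on a dense open subset of $A$. Its geometric monodromy group $G_{\mathcal A}$ has finitely many characters. Let $G_{\mathcal A}^\natural$ be the common kernel of those that correspond to character sheaves. The $G_{\mathcal A}^\natural$-invariants of $\mathcal A$ are the sum of its character subsheaves.

\begin{lemma}\label{lem:translate}
Let $L\subset\KK$ be an algebraically closed field of finite transcendence degree over $k$. Let $\mathcal B$ be a lisse sheaf on a dense open subset of $A_L$, and let $a\in A(\KK)\setminus A(L)$. Then the monodromy group of $T_a^*\mathcal A\oplus\mathcal B$ over $\KK$ contains $G_{\mathcal A}^\natural\times1$.
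\end{lemma}

\begin{proof}
Let $H\times1$ be the intersection of this group with $G_{\mathcal A}\times1$. It suffices to show that the sheaf $\mathcal C$ attached to any irreducible representation of the reductive group $G_{\mathcal A}/H$ is a character sheaf.

By Goursat's lemma, $T_a^*\mathcal C$ comes from a representation of the monodromy group of $\mathcal B$, so it is defined over $L$. For $b\in A(\bar k)$, some automorphism of $\KK$ over $L$ sends $a$ to $ab$. Hence $T_{ab}^*\mathcal C\cong T_a^*\mathcal C$, and so $T_b^*\mathcal C\cong\mathcal C$ for all $b\in A(\bar k)$.

The sheaf $\mathcal C$ is a geometric constituent of a tensor construction on $\mathcal A$. So it descends to a sheaf of weight $0$ over a finite field, with trace function $t$, say. By (F1), the sums $R(b)=\sum_xt(bx)\overline{t(x)}$ have modulus $q+O(q^{1/2})$, uniformly in $b$. Plancherel's formula on $A(\Fq)$ gives
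\[
\sum_\chi\Bigl|\sum_xt(x)\chi(x)\Bigr|^4=|A(\Fq)|\sum_b|R(b)|^2\sim q^4.
\]
If $\mathcal C$ were not a character sheaf, every inner sum on the left would be $O(q^{1/2})$, uniformly by the Grothendieck--Ogg--Shafarevich formula. The left side would then be $O(q^3)$.
\end{proof}

\begin{lemma}\label{lem:nonexc}
If $\cK$ is lisse on $A$ and not exceptional, then $G_\cK^\natural$ is not nilpotent.
\end{lemma}

\begin{proof}
The group $G_\cK^\natural$ is the monodromy group of the pull-back of $\cK$ by an \'etale isogeny $A\to A$. If it is nilpotent, then it is finite, since its identity component is semisimple. It is then the product of a $p$-group and a group of order prime to $p$. A quotient of $\pi_1(A_{\bar k})$ of order prime to $p$ is trivial for $\Ga$, and comes from a Kummer cover for $\Gm$. So a further \'etale isogeny removes the second factor, and $\cK$ is exceptional.
\end{proof}

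\subsection{The two applications}

\begin{proof}[Proof of Theorem B]
Take $X=Y_i=A$ and $\cF_i(x,h_i)=\cK_i(h_ix)$. The situation is homogeneous under $A$, acting by $(x,h_i)\mapsto(ax,a^{-1}h_i)$. The stable correspondences are the graphs of the translations.

If $\cK_i$ is ramified at $s\in A(\bar k)$, then (A2) holds with the divisor $h_i=s/x$. If $\cK_i$ is lisse on $A$ and not exceptional, then (A1) holds with $H=G_{\cK_i}^\natural$, by Lemmas~\ref{lem:translate} and~\ref{lem:nonexc}. So every non-exceptional $\cK_i$ gives an active family.

(ii) Fix $\zeta\in A(\bar k)$, put $\mathcal A_i=\cK_i^\vee\otimes T_\zeta^*\cK_i$, and write $\eta=(h_i)$. Apply Lemma~\ref{lem:translate} to each $\mathcal A_i$, with $L$ the algebraic closure of $k(h_j:j\ne i)$. It shows that the monodromy group of $\bigoplus_iT_{h_i}^*\mathcal A_i$ contains $\prod_iG_{\mathcal A_i}^\natural$. So the invariants of $\bigotimes_iT_{h_i}^*\mathcal A_i$ lie in the tensor products of character subsheaves.

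Each character sheaf is translation invariant, and occurs at most once in $\mathcal A_i$ by Schur's lemma. Hence $\dim\Hom(\cG_\eta,T_\zeta^*\cG_\eta)$ is the number of symmetries with first entry $\zeta$. In the same way, $\dim\Hom(\cG_\eta^\vee,T_\zeta^*\cG_\eta)$ counts dualities. If there is no nontrivial symmetry, then (P) holds in the form of Remark~\ref{rem:homog}, and the type is self-dual exactly when a duality exists. Theorem~A gives (ii) and the final assertion.

(i) A symmetry gives a geometric isomorphism $\cG(\zeta x,h)\cong\cG(x,h)\otimes\bigotimes_i\cL_i(h_i)$, and hence $\cW\cong\cW\otimes\bigotimes_i\cL_i(h_i)$. If some $\cL_i$ is nontrivial, then $W$ is isomorphic to its twist by a nontrivial character of finite order. So it is not irreducible under $G^0$. If all $\cL_i$ are trivial and $\zeta\ne1$, add the graphs of $T_\zeta^{\pm1}$ to $\cZ$. Both the diagonal and the graph of $T_\zeta$ contribute to $E_1$ in Proposition~\ref{prop:wick}(ii). So $M_2(G)\ge2$ by Proposition~\ref{prop:W}.
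\end{proof}

\begin{proof}[Proof of Corollary C]
Take $X=\mathbb A^d\setminus\{0\}$, the Fourier kernel, and the families $\cF_i(x,h_i)=\cK_i(\langle h_i,x\rangle)$ with $Y_i=\mathbb A^d$. The situation is homogeneous under $\GL_d$. The stable correspondences are the graphs of the maps $x\mapsto\zeta x$.

Each $\cF_i$ is active. Indeed, $\cF_{i,x}$ is the pull-back of $\cK_i$ by a linear surjection, so it is irreducible. If $\cK_i$ is ramified at $s\in\Gm(\bar k)$, the hyperplane $\langle h_i,x\rangle=s$ gives (A2). Otherwise take $H=G_{\cK_i}^\natural$, and let $x'\not\sim x$. If $x,x'$ are linearly independent, then $G_{x,x'}=G_x\times G_{x'}$. If $x=ax'$, then $a\notin\bar k$, and Lemma~\ref{lem:translate} applies with $L=\bar k$. So (A1) holds, and $\nu=n+2d$.

To verify (P), restrict $\cG_\eta$ to a coordinate axis. This is injective on homomorphisms. The restriction is the generic product of Theorem~B for the sheaves $\cL_\psi,\cK_1,\dots,\cK_n$ on $\Gm$. The factor $\cL_\psi$ forces $\zeta=1$ in a symmetry and $\zeta=-1$ in a duality, with a trivial twist on that factor. By the hypothesis on Kummer twists every symmetry is trivial, so (P) holds.

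For the Kloosterman sheaf and odd $p$, there is no duality, by (F4). For $p=2$ every factor of $\cG$ is self-dual.
\end{proof}

\begin{remark}[The hypotheses]\label{rem:sharp}
Exceptional factors cannot be counted in Theorem~B. If all but one of the $\cK_i$ equal $\cL_\psi$ on $\Gm$, then $\cW$ is a pull-back of the Fourier transform of the remaining one, however many factors there are.

Eleven cannot be replaced by six. Take $p\ge5$ and six copies on $\Ga$ of a Kummer sheaf of order six. Over $\mathbb C$, the monodromy preserves a Hermitian lattice of rank four over $\mathbb Z[e^{\pi i/3}]$, which is definite by \cite[Corollary 2.21]{DM}. So it is finite, and by tame specialisation it is finite in characteristic $p$. We do not know the best threshold between seven and eleven.

In Corollary~C the threshold must grow at least linearly with $d$. For $n=d$ the sum is generically a product of $d$ one-variable Fourier transforms.
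\end{remark}

\section{A growing number of factors}\label{sec:growing}

In this section $n\to\infty$ and $n=O(\log q)$. Put $\kappa=q^{-1/2}K$, and $\Pi_x=\prod_{i\le n}\kappa(h_ix)$ for $x\in\Fq^\times$. By \eqref{eq:Sigma} and $K(0)=-1$,
\begin{equation}\label{eq:products}
q^{1-n/2}\Sigma_n(h)=\sum_{x\ne0}\psi_q(\lambda x)\Pi_x+(-1)^nq^{-n/2}.
\end{equation}
Let $\Pi$ be a product of $n$ independent copies of $\xi$.

\subsection{Comparison with independent products}
Let $f$ be an even or odd function on $\mathbb R$ with $f(0)=0$, and let $a>0$. Call $f$ \emph{admissible at $a$} if $u\mapsto e^{-au}f(e^u)$ is a Schwartz function. With $\tilde f(s)=\int_0^\infty f(x)x^{-1-s}dx$, and $\epsilon\in\{0,1\}$ the parity of $f$, we then have
\begin{equation}\label{eq:mellin}
f(x)=\frac{\operatorname{sgn}(x)^\epsilon}{2\pi}\int_{\mathbb R}\tilde f(a+iv)|x|^{a+iv}\,dv .
\end{equation}

\begin{lemma}\label{lem:compare}
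Fix $m\ge1$ and $0<a_0\le1$. There is a $\delta>0$ with the following property. Let $f_1,\dots,f_m$ be admissible at $a\in[a_0,3]$, let $x_1,\dots,x_m\in\Fq^\times$ be distinct, and let $b\ge q^{-O(1)}$. If all the $f_j$ are even, then
\[
\EE\prod_jf_j(\Pi_{x_j}/b)=\prod_j\EE f_j(\Pi/b)+O\bigl(nq^{-\delta}(\phi(a)^nb^{-a})^m\bigr).
\]
If one of them is odd, the left side is $O(q^{-B})$ for every $B$. The constants are independent of $p$ and the $x_j$, and depend on the $f_j$ and $a$ only through Schwartz seminorms.
\end{lemma}

\begin{proof}
By (F4), Goursat's lemma and the commutator argument of Lemma~\ref{lem:comm}, the dilates of the Kloosterman sheaf by $x_1,\dots,x_m$ have joint monodromy $\SL_2^m$. The sheaf attached to a nontrivial irreducible representation $V$ of this group is tame at $0$ and has slopes $\le\frac12$ at $\infty$. So its trace has mean $O(q^{-1/2}\dim V)$ on $\Fq^\times$.

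Let $s_j=a+iv_j$, let $\epsilon_j$ be the parity of $f_j$, and put
\[
\Phi(s)=\frac1{q-1}\sum_{y\in\Fq^\times}\prod_j\operatorname{sgn}(\kappa(x_jy))^{\epsilon_j}|\kappa(x_jy)|^{s_j}.
\]
As a function of the $m$ Kloosterman angles, the summand is bounded and H\"older of exponent $a_0$, with norm $O(1+|v|)$. Its Fej\'er mean of order $J$ approximates it within $O((1+|v|)J^{-a_0/2})$. That mean is a combination, with bounded coefficients, of $O(J^m)$ irreducible characters of dimension $O(J^m)$. Taking $J$ to be a small power of $q$ gives
\begin{equation}\label{eq:Phi}
\Phi(s)=\Phi^*(s)+O\bigl((1+|v|)q^{-\delta}\bigr),
\end{equation}
where $\Phi^*(s)=\prod_j\phi(s_j)$ if all $\epsilon_j$ vanish, and $\Phi^*=0$ otherwise.

By \eqref{eq:mellin} and the independence of the $h_i$,
\[
\EE\prod_jf_j(\Pi_{x_j}/b)=(2\pi)^{-m}\int_{\mathbb R^m}\Phi(s)^n\prod_j\tilde f_j(s_j)b^{-s_j}\,dv.
\]
In the even case, replacing $\Phi$ by $\Phi^*$ gives $\prod_j\EE f_j(\Pi/b)$. By \eqref{eq:Phi} at $v=0$, both $|\Phi|$ and $|\Phi^*|$ are at most $\phi(a)^m(1+O(q^{-\delta}))$. Since $nq^{-\delta}\to0$,
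\[
|\Phi^n-\Phi^{*n}|\ll n(1+|v|)q^{-\delta}\phi(a)^{mn},
\]
which gives the first assertion. In the other case, for each fixed $L\le n$ we have $|\Phi|^n\ll((1+|v|)q^{-\delta})^L8^{mn}$. As $8^{mn}b^{-ma}\le q^{O(1)}$, a large $L$ gives the second.
\end{proof}

\subsection{The limit laws}

\begin{proof}[Proof of Theorem D]
Fix $z\in\mathbb C$, and put $w_x=\re(\bar z\psi_q(\lambda x))$ and $w=\re(\bar z\omega)$. The average of $w_x^j$ over $x$ tends to $\EE w^j$. For the normalisations $b$ chosen below, the last term of \eqref{eq:products} is $o(b)$. So it suffices to find the limit law of $\sum_xw_x\Pi_x/b$.

Let $g$ be smooth, odd and compactly supported, with $g(x)=x$ for $|x|\le M$. Put $Z_g=\sum_xw_xg(\Pi_x/b)$. In each of the two cases we shall find numbers $\mu_j$ such that
\begin{equation}\label{eq:blocks}
q^m\,\EE\prod_{i=1}^mg(\Pi_{x_i}/b)^{j_i}\longrightarrow\prod_{i=1}^m\mu_{j_i}
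\end{equation}
for all even $j_1,\dots,j_m\ge2$, uniformly in distinct $x_1,\dots,x_m$. Granting this, expand $\EE Z_g^r$ according to the partition of $\{1,\dots,r\}$ that records which summation variables are equal. A partition with a block of odd size contributes $o(1)$, by Lemma~\ref{lem:compare} with $a=\frac12$. Any other partition contributes $\prod_B\mu_{|B|}\EE w^{|B|}+o(1)$, the product being over its blocks. So the $j$-th cumulant of $Z_g$ tends to $\mu_j\EE w^j$ for even $j$, and to $0$ for odd $j$.

(i) Take $b=q^{1/2}$ and $M=1$. Since $\Lambda(2)=0$, $\Lambda'(2)=\frac14$ and $\limsup n/\log q<2$, a small fixed $\beta>0$ satisfies
\[
q\,\EE|\Pi/b|^{2+\beta}=q^{-\beta/2}\phi(2+\beta)^n\longrightarrow0.
\]
By \eqref{eq:Phi} the same holds for $\Pi_x$. So with probability tending to $1$, all $|\Pi_x|\le b$, and the truncation changes nothing.

Next, $|g(x)^2-x^2|$ and $|g(x)|^j$ for $j\ge4$ are $O(|x|^{2+\beta})$, while $q\,\EE(\Pi/b)^2=1$. Hence $q\,\EE g(\Pi/b)^j$ tends to $\mu_2=1$ for $j=2$, and to $\mu_j=0$ for $j\ge4$. Apply Lemma~\ref{lem:compare} with $a_0=1$ and $a=2-\delta/m$, where we may assume $\delta\le1$. As $\phi(a)\le1$, its error term is $O(nq^{-m-\delta/2})$. This proves \eqref{eq:blocks}. So the limit is Gaussian with variance $\EE w^2$, which is $(\re z)^2$ for $p=2$ and $|z|^2/2$ otherwise.

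(ii) Define $a=a_{n,q}$ by $nI(a)=\log q$, so that $a\to\alpha$. Define $b$ by
\[
q\,\phi(a)^nb^{-a}=\sqrt{2\pi n\Lambda''(a)}.
\]
Then $\log b=n\Lambda'(a)+O(\log n)$, so $b=q^{\theta+o(1)}$. Strict convexity gives $\Lambda(\alpha)+(2-\alpha)\Lambda'(\alpha)<\Lambda(2)=0$, which is the inequality $\theta<\frac12$.

Let $f$ be even and admissible in a neighbourhood of $\alpha$. By \eqref{eq:mellin},
\[
q\,\EE f(\Pi/b)=\sqrt{\frac{n\Lambda''(a)}{2\pi}}\int_{\mathbb R}\tilde f(a+iv)\Bigl(\frac{\phi(a+iv)}{\phi(a)}\Bigr)^nb^{-iv}\,dv.
\]
The quotient in parentheses is the characteristic function of a law with a density, of mean $\Lambda'(a)$ and variance $\Lambda''(a)$. Its modulus is at most $\exp(-c\min(v^2,1))$ for some $c>0$, uniformly for $a$ near $\alpha$. Substituting $v=u/\sqrt n$ and using dominated convergence, we find that $q\,\EE f(\Pi/b)\to\tilde f(\alpha)$.

The error term of Lemma~\ref{lem:compare} is now $O(n^{1+m/2}q^{-m-\delta})$. As $\alpha<2$, the functions $g^j$ with even $j\ge2$ are admissible near $\alpha$. So \eqref{eq:blocks} holds with $\mu_j=\int_0^\infty g(x)^jx^{-1-\alpha}dx$. The limiting cumulants are those of the law with characteristic function
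\[
u\longmapsto\exp\Bigl(\EE\int_0^\infty\bigl(\cos(uwg(x))-1\bigr)\frac{dx}{x^{1+\alpha}}\Bigr).
\]
This function is entire, so the law is determined by its moments, and $Z_g$ converges to it.

Finally, let $f$ be smooth and even, with values in $[0,1]$, equal to $0$ for $|x|\le M/2$ and to $1$ for $|x|\ge M$. The same estimates give
\[
\limsup\ \mathbb P\bigl(\max_x|\Pi_x|>Mb\bigr)\le\tilde f(\alpha)\ll M^{-\alpha}.
\]
So we may let $M\to\infty$. The characteristic function above then tends, at $u=1$, to the expression in the theorem.
\end{proof}

\end{document}
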